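\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\volc}{\vol^{\rm comp}}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liek}{\mathfrak k}
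\newcommand{\liep}{\mathfrak p}
\newcommand{\hatpi}{\widehat\pi}
\newcommand{\hatsigma}{\widehat\sigma}

\begin{document}

\title[The Ichino--Ikeda constant as a Gindikin--Karpelevich integral]
{The archimedean Ichino--Ikeda constant for $\U(n-1,1)\supset\U(n-2,1)$ as a Gindikin--Karpelevich integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E45; Secondary: 11F67, 22E46}
\keywords{Ichino--Ikeda integral, discrete series, unitary groups, Flensted-Jensen formula, Gindikin--Karpelevich formula}

\begin{abstract}
Januszewski has evaluated the local Ichino--Ikeda integral on the minimal $K$-types for the pairs of discrete series of $\U(n-1,1)\supset\U(n-2,1)$ that occur in the work of Grobner, Harris and Lin. We give a short proof of his theorem for all parameters. Flensted-Jensen's formula and a change of variables turn the integral into the Gindikin--Karpelevich integral for $\GL_n(\CC)$ with one matrix entry set to zero. That integral is a succession of elementary integrals in one complex variable. Its positivity also shows that the smaller discrete series embeds in the larger one. The proof needs no model of the representations and sums no series.
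\end{abstract}

\maketitle

\section{Introduction}

The period relations of Grobner, Harris and Lin \cite{ghl} require the algebraicity of certain archimedean integrals of Ichino--Ikeda type. The one at the non-compact place pairs matrix coefficients of discrete series of $H=\U(n-1,1)$ and $H'=\U(n-2,1)$. Its value is the main result of Januszewski's paper \cite[Theorem A]{jan}. We prove that theorem by integrating directly. The global Theorems B and C of \cite{jan} are deduced there from Theorem A, and we do not repeat those deductions.

\subsection{The local result}

Let $A=(A_1>\dots>A_n)\in(\ZZ+\frac{n-1}2)^n$ and $0\leq q\leq n-2$. Consider the Harish-Chandra parameters
\begin{align*}
A(q)&=(A_1,\dots,A_q,A_{q+2},\dots,A_n\,;\,A_{q+1}),\\
A'(q)&=(A_1-\tfrac12,\dots,A_q-\tfrac12,A_{q+2}-\tfrac12,\dots,A_{n-1}-\tfrac12\,;\,A_{q+1}+\tfrac12),
\end{align*}
whose last entries belong to the negative line. They define discrete series $\pi$ of $H$ and $\sigma$ of $H'$, provided that $A_q-A_{q+1}\geq2$ when $q\geq1$. Denote the Hilbert spaces by $\hatpi$, $\hatsigma$, the minimal types by $\tau\subset\hatpi$, $\tau_\sigma\subset\hatsigma$, and the orthogonal projection onto $\tau$ by $P_\tau$.

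Fix a Haar measure $dh$ on $H'$. It determines the formal degree $d(\sigma)$ and the volume $\volc$ of the compact dual $\U(n-1)$ (section \ref{sec:measures}). Let $F_{A'(q)}$ be the irreducible representation of $\U(n-1)$ with infinitesimal character $A'(q)$. We realize $\sigma^\vee$ on the complex conjugate of $\hatsigma$. For non-zero vectors $f\in\tau$ and $f'\in\overline{\tau_\sigma}$, the integral in question is
$$
I^*(f,f')=\frac1{\|f\|^2\|f'\|^2}\int_{H'}\langle\pi(h)f,f\rangle\,\langle\sigma^\vee(h)f',f'\rangle\,dh .
$$

\begin{introtheorem}[Januszewski]\label{thm:A}
Let $n\geq3$ and $0\leq q\leq n-2$, and suppose that $A_q-A_{q+1}\geq2$ if $q\geq1$. Up to a scalar of absolute value one, there is exactly one isometric $H'$-embedding $j\colon\hatsigma\to\hatpi$.
\begin{itemize}
\item[(i)] Every non-zero $u\in\tau_\sigma$ satisfies $P_\tau ju\neq0$ and
\begin{equation}\label{eq:s}
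\frac{\|ju\|^2}{\|P_\tau ju\|^2}=s(q):=\prod_{i=1}^q\frac{(A_i-A_{q+1})(A_i-A_n)}{(A_i-A_{q+1}-1)(A_i-A_n+1)}\in\QQ_{>0}.
\end{equation}
\item[(ii)] For $f$, $f'$ as above and $w=P_\tau j\bar f'$,
$$
I^*(f,f')=C_\infty(q)\,\frac{|\langle f,w\rangle|^2}{\|f\|^2\|w\|^2},\qquad
C_\infty(q)=\frac1{d(\sigma)\,s(q)}=\frac{\volc}{\dim F_{A'(q)}\cdot s(q)} .
$$
Thus $C_\infty(q)/\volc$ is a positive rational number.
\end{itemize}
\end{introtheorem}

\subsection{The argument}

There are four steps.

\smallskip
\noindent(1) \emph{Reduction to one integral} (section \ref{sec:restriction}). By Schur orthogonality and multiplicity one, it is enough to compute the integral on highest weight vectors and to see that it is not zero.

\smallskip
\noindent(2) \emph{Triangular matrices} (section \ref{sec:GK}). We integrate a product of powers of the principal minors of $z^*z$ over the lower unitriangular $n\times n$ matrices $z$ with $z_{n,q+1}=0$. The factors of \eqref{eq:s} come from this computation and from Weyl's dimension formula.

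\smallskip
\noindent(3) \emph{The Flensted-Jensen formula} (section \ref{sec:FJ}). The matrix coefficient of the highest weight vector of $\tau$ is an integral of the same product of minors over the lower unitriangular matrices in $K_\CC$.

\smallskip
\noindent(4) \emph{Unfolding} (section \ref{sec:unfolding}). Integration over the symmetric space of $H'$ supplies the matrix entries that are absent in step (3), with the single exception of $z_{n,q+1}$. What results is the integral of step (2).

\smallskip
We use basic facts on discrete series, compact groups and Haar measures, for which we refer to \cite{knapp}, and two further published results. One is the multiplicity one theorem of Sun and Zhu, which plays the same part in \cite{jan}. The other is the description of the $K$-invariants in the enveloping algebra of $\mathfrak{su}(m,1)$. They are stated below as (M) and (E). No result of \cite{jan} is used.

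\subsection{Prior work}

The proof in \cite{jan} builds a Gelfand--Tsetlin model of $\pi$, solves Schmid's equations in it, and sums a $q$-fold series by an induction with auxiliary variables. It then identifies the representation generated by the solution. Our argument replaces all of this, which is sections 4 to 7 there. That proof also yields the components of $ju$ in the higher $K$-types. These are not part of Theorem \ref{thm:A}, and we do not recover them. Earlier special cases are listed in \cite[\S1.4]{jan}. The existence of $j$ also follows from He's branching law \cite{he}, which we do not need. Two preliminary manuscripts of H.~Xue, one of them on integrals of this type, are reported in \cite[\S1.6]{jan2}. We have not seen them.

The formula of step (3) is due to Flensted-Jensen \cite{fj}, and Sun \cite{sun} extended it to cohomologically induced representations. We include a proof of the case we need. The idea of applying it to restriction problems is due to J.-S.~Li \cite{li}, and was used by Harris and Li \cite{hl} and by Harris \cite[\S2]{harris}. These authors use its positivity to prove non-vanishing. Our contribution is the unfolding in step (4), which gives the exact value. Step (2) is a variant of the Gindikin--Karpelevich formula \cite{gk}, and integrating out one row or column at a time is a known device, see Neretin \cite{neretin}. Restriction of matrix coefficients as an operator into $L^2(H')$, as in step (1), is a method of \O rsted and Vargas \cite{ov}.

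\section{Setting}\label{sec:setting}

\subsection{Groups}\label{sec:groups}

To treat $H$ and $H'$ together, we work with matrices of size $N\geq2$ and an index $1\leq r\leq N$. Let $J$ be the diagonal matrix with $-1$ in position $r$ and $1$ elsewhere. Put
$$
G=\{g\in\GL_N(\CC):g^*Jg=J\},\qquad K=G\cap\U(N).
$$
The centralizer of $J$ in $\GL_N(\CC)$ is $K_\CC\cong\GL_{N-1}(\CC)\times\GL_1(\CC)$. The complexified Lie algebras of $G$ and $K$ are $\lieg$ and $\liek$.

Let $\Omega$ be the cone of positive definite Hermitian matrices, and $\liep$ the space of Hermitian matrices anticommuting with $J$. Put $X=\exp\liep\subset\Omega$. Then $G=XK$, and $JpJ=p^{-1}$ for $p\in X$. Let $Z=Z_N$ be the group of lower unitriangular matrices, $Z_K=Z\cap K_\CC$, and $D$ the group of positive diagonal matrices.

\subsection{Parameters}\label{sec:parameters}

Highest weights refer to upper triangular matrices. Let $\rho_i=\frac{N+1}2-i$, and let $\rho_c$ be half the sum of the roots $e_i-e_k$ with $i<k$ and $i,k\neq r$. The $i$-th entry of $\rho-\rho_c$ is $\frac12$, $\rho_r$ or $-\frac12$ according as $i<r$, $i=r$ or $i>r$.

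For strictly decreasing $\Lambda\in(\ZZ+\frac{N-1}2)^N$ let $\pi_\Lambda$ be the discrete series of $G$ with Harish-Chandra parameter $\Lambda$. It has infinitesimal character $\Lambda$. Its minimal $K$-type $\tau_\Lambda$ occurs once and has highest weight
\begin{equation}\label{eq:lambda}
\lambda=\Lambda+\rho-2\rho_c=\Lambda-\rho+2(\rho-\rho_c)
\end{equation}
\cite[Theorem 9.20]{knapp}. We fix a highest weight vector $v_\Lambda\in\tau_\Lambda$ of norm one and extend $\tau_\Lambda$ holomorphically to $K_\CC$.

For a tuple $\nu$ put $\Delta(\nu)=\prod_{i<k}(\nu_i-\nu_k)$, and let $c_N=\Delta(\rho)=\prod_{k=1}^{N-1}k!$. Deleting the $r$-th entry of $\lambda+\rho_c$ leaves
$$
\Lambda^c=(\Lambda_1+\tfrac12,\dots,\Lambda_{r-1}+\tfrac12,\ \Lambda_{r+1}-\tfrac12,\dots,\Lambda_N-\tfrac12).
$$
With $F_\Lambda$ the irreducible representation of $\U(N)$ of infinitesimal character $\Lambda$, Weyl's formula gives
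\begin{equation}\label{eq:weyl}
\dim\tau_\Lambda=\Delta(\Lambda^c)/c_{N-1},\qquad\dim F_\Lambda=\Delta(\Lambda)/c_N.
\end{equation}

\subsection{Measures}\label{sec:measures}

We normalize Lebesgue measure on $\CC$ so that the unit disc has area one. The spaces $\CC^m$, $Z$ and $Z_K$ carry the product measures in their free coordinates, and $K$ has volume one. For $a,s>0$,
$$
\int_\CC(a+|w|^2)^{-s-1}\,dw=\frac{a^{-s}}s .
$$
Applying this to $w_m,\dots,w_1$ in turn, we get
\begin{equation}\label{eq:beta}
\int_{\CC^m}\prod_{i=1}^m\big(1+|w_1|^2+\dots+|w_i|^2\big)^{-s_i-1}\,dw=\prod_{i=1}^m\frac1{s_i+\dots+s_m}
\end{equation}
whenever the denominators on the right are positive.

Identify $\liep$ with $\CC^{N-1}$ through the off-diagonal entries of the $r$-th column. The map $\exp Y\mapsto\zeta=\tanh Y$ is the usual identification of $X\cong G/K$ with the unit ball $B\subset\liep$. We write $p_\zeta$ for its inverse. The invariant measure on $X$ is
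$$
dp=d\mu(\zeta)=(1-|\zeta|^2)^{-N}d\zeta,
$$
and we give $G$ the Haar measure $dp\,dk$.

The matching measure on the compact dual $\U(N)$ is obtained by identifying $\mathrm{Lie}(K)\oplus\liep$ with $\mathrm{Lie}(K)\oplus i\liep$. On $\U(N)/K=\mathbf P^{N-1}(\CC)$ it induces $(1+|\zeta|^2)^{-N}d\zeta$. By \eqref{eq:beta} its total mass is
\begin{equation}\label{eq:vol}
\volc=1/(N-1)! .
\end{equation}

\subsection{The pair and the integral}\label{sec:pair}

In the situation of Theorem \ref{thm:A} put $r=q+1$. We permute the basis so that the negative vector is in position $r$ and the positive vectors keep their order. Then $H$ and $H'$ are the groups $G$ for $N=n$ and $N=n-1$, and $H'$ is embedded by $h\mapsto\diag(h,1)$. Objects attached to $H'$ carry a prime. In these coordinates $\pi=\pi_A$ and $\sigma=\pi_{A'}$, where
\begin{equation}\label{eq:Aprime}
A'_r=A_r+\tfrac12,\qquad A'_i=A_i-\tfrac12\quad(i\leq n-1,\ i\neq r).
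\end{equation}
The hypothesis on $A_q-A_{q+1}$ says precisely that $A'$ is strictly decreasing.

Since $\rho'_i=\rho_i-\frac12$, formula \eqref{eq:lambda} gives $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$. So $v_A$ generates a copy of $\tau_\sigma$ under $K'$, and there is an isometric $K'$-map
$$
\iota\colon\tau_\sigma\to\tau,\qquad\iota v_{A'}=v_A .
$$
It spans $\Hom_{K'}(\tau_\sigma,\tau)$, because restriction from $\U(n-1)$ to $\U(n-2)$ has multiplicities at most one.

For $f\in\tau$ and $u\in\hatsigma$ put
$$
I(f,u)=\int_{H'}\langle\pi(h)f,f\rangle\,\overline{\langle\sigma(h)u,u\rangle}\,dh .
$$
Then $I^*(f,f')=I(f,u)/(\|f\|^2\|u\|^2)$ for $u=\bar f'$. The quantities $I$, $d(\sigma)^{-1}$ and $\volc$ are all proportional to $dh$. We may therefore take the measure of section \ref{sec:measures}.

\section{Restriction of matrix coefficients}\label{sec:restriction}

\begin{lemma}\label{lem:bounded}
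For $f\in\tau$, the formula $(T_fx)(h)=\langle x,\pi(h)f\rangle$ defines a bounded operator $T_f\colon\hatpi\to L^2(H')$. In particular $I(f,u)$ converges absolutely.
\end{lemma}

\begin{proof}
Let $\alpha\in C_c(H)$ be invariant under conjugation by $K$. As $\tau$ occurs once in $\pi$, the operator $\pi(\alpha)$ acts on $\tau$ by a scalar. Taking $\alpha$ from an approximate identity and rescaling, we arrange that $\pi(\alpha)f=f$. By Cauchy--Schwarz,
$$
|\langle x,\pi(h)f\rangle|^2\leq\|\alpha\|_1\int_H|\alpha(h^{-1}g)|\,|\langle x,\pi(g)f\rangle|^2\,dg .
$$
Let $C$ be the support of $\alpha$. For fixed $g$, the $h\in H'$ with $h^{-1}g\in C$ lie in a left translate of the compact set $H'\cap CC^{-1}$. Hence $\int_{H'}|\alpha(h^{-1}g)|\,dh$ is bounded independently of $g$. Now integrate the inequality over $H'$ and use Schur orthogonality for $\pi$.
\end{proof}

We need the following case of \cite[Theorem B]{sunzhu}.

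\smallskip
\noindent(M) \emph{If $V$ and $V'$ are irreducible Casselman--Wallach representations of $H$ and $H'$, the continuous $H'$-maps $V\to V'$ form a space of dimension at most one.}

\smallskip
The adjoint of a bounded $H'$-map $\hatsigma\to\hatpi$ restricts to a continuous $H'$-map $\pi^\infty\to\sigma^\infty$, and is determined by that restriction. So the space $\Hom_{H'}(\hatsigma,\hatpi)$ of bounded $H'$-maps has dimension at most one. By Schur's lemma its elements are multiples of isometries.

\begin{proposition}\label{prop:orth}
If $I$ does not vanish identically, then $\Hom_{H'}(\hatsigma,\hatpi)$ is spanned by an isometry $j$, and
$$
I(f,u)=d(\sigma)^{-1}|\langle f,ju\rangle|^2\qquad(f\in\tau,\ u\in\hatsigma).
$$
\end{proposition}

\begin{proof}
Define the bounded operator $S_u\colon\hatsigma\to L^2(H')$ by $(S_uy)(h)=\langle y,\sigma(h)u\rangle$. Both $S_u$ and $T_f$ are equivariant for left translation. Hence $T_f^*S_u\in\Hom_{H'}(\hatsigma,\hatpi)$, and
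$$
I(f,u)=\langle S_uu,T_ff\rangle=\langle T_f^*S_uu,f\rangle .
$$
This proves the first assertion. Now let $u\neq0$ and write $T_f^*S_u=cj$. By Schur orthogonality for $\sigma$,
\begin{align*}
c\|u\|^2=\langle S_uu,T_fju\rangle
&=\int_{H'}\langle\sigma(h)j^*f,u\rangle\,\overline{\langle\sigma(h)u,u\rangle}\,dh\\
&=d(\sigma)^{-1}\langle f,ju\rangle\|u\|^2 .
\end{align*}
Since $I(f,u)=c\langle ju,f\rangle$, the formula follows.
\end{proof}

\section{Integrals over triangular matrices}\label{sec:GK}

Let $m_i(x)$ be the upper left $i\times i$ minor of $x$, with $m_0=1$. For $\nu\in\RR^N$ and $x\in\Omega$ put
$$
x^\nu=\prod_{i=1}^N\Big(\frac{m_i(x)}{m_{i-1}(x)}\Big)^{\nu_i},\qquad\varphi_\Lambda(x)=x^{-\Lambda-\rho}.
$$
For upper triangular invertible $b$ we write $|b|^\nu=\prod_i|b_{ii}|^{\nu_i}$. Then
\begin{equation}\label{eq:power}
(b^*xb)^\nu=|b|^{2\nu}x^\nu .
\end{equation}
For $z\in Z$ we have $\det z=1$, and so
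$$
\varphi_\Lambda(z^*z)=\prod_{i=1}^{N-1}m_i(z^*z)^{-(\Lambda_i-\Lambda_{i+1})-1}.
$$
In the second formula below, the measure is the product measure in the entries other than $z_{Nr}$.

\begin{proposition}\label{prop:GK}
Let $\Lambda\in\RR^N$ be strictly decreasing and $1\leq r<N$. Then
\begin{align}
\int_Z\varphi_\Lambda(z^*z)\,dz&=\frac1{\Delta(\Lambda)},\label{eq:GK}\\
\int_{z\in Z,\ z_{Nr}=0}\varphi_\Lambda(z^*z)\,dz&=\frac{\Lambda_r-\Lambda_N}{\Delta(\Lambda)}\prod_{r<k<N}\frac{\Lambda_r-\Lambda_k}{\Lambda_r-\Lambda_k+1}.\label{eq:GKr}
\end{align}
\end{proposition}

\begin{proof}
\emph{The first column.} Write $z=\left(\begin{smallmatrix}1&0\\ \eta&y\end{smallmatrix}\right)$ with $y\in Z_{N-1}$ and $\eta\in\CC^{N-1}$. Apply Gram--Schmidt to the columns of $y$, and let $w_1,\dots,w_{N-1}$ be the coordinates of $\eta$ in the resulting orthonormal basis. The minor $m_i(z^*z)$ is the Gram determinant of the first $i$ columns of $z$. It equals the Gram determinant of columns $2,\dots,i$ times the squared distance of the first column from their span:
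$$
m_i(z^*z)=m_{i-1}(y^*y)\,\big(1+|w_i|^2+\dots+|w_{N-1}|^2\big).
$$
By \eqref{eq:beta}, with the order of the variables reversed,
$$
\int_{\CC^{N-1}}\varphi_\Lambda(z^*z)\,d\eta=\varphi_{(\Lambda_2,\dots,\Lambda_N)}(y^*y)\prod_{k=2}^N\frac1{\Lambda_1-\Lambda_k}.
$$
This gives \eqref{eq:GK} by induction, the case $N=1$ being trivial. For $r\geq2$ the condition $z_{Nr}=0$ involves only $y$, so \eqref{eq:GKr} for $(N,r)$ follows from \eqref{eq:GKr} for $(N-1,r-1)$. It remains to treat $r=1$.

\emph{The last row.} Write $z=\left(\begin{smallmatrix}y&0\\ \xi&1\end{smallmatrix}\right)$ with $y\in Z_{N-1}$ and a row vector $\xi$. Let $y^*y=b^*b$, with $b$ upper triangular with positive diagonal, and put $\xi=wb$. The upper left block of $z^*z$ is $y^*y+\xi^*\xi=b^*(1+w^*w)b$. Hence
$$
m_i(z^*z)=m_i(y^*y)\,\big(1+|w_1|^2+\dots+|w_i|^2\big)\qquad(i<N).
$$
The condition $\xi_1=0$ means $w_1=0$. Since $\det b=1$ and $b_{11}^2=m_1(y^*y)$, on this hyperplane we have $d\xi=m_1(y^*y)^{-1}dw_2\cdots dw_{N-1}$. The extra factor has the effect of raising $\Lambda_1$ by one, and \eqref{eq:beta} gives
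$$
\int_{\xi_1=0}\varphi_\Lambda(z^*z)\,d\xi=\varphi_{(\Lambda_1+1,\Lambda_2,\dots,\Lambda_{N-1})}(y^*y)\prod_{1<k<N}\frac1{\Lambda_k-\Lambda_N}.
$$
Integrating over $y$ by \eqref{eq:GK}, we obtain \eqref{eq:GKr} for $r=1$.
\end{proof}

We also recall the integration formula for the flag manifold of $K$ \cite[Chapters V and VII]{knapp}. Let $\phi$ be a continuous function on $K_\CC$ with $\phi(yb)=|b|^{-4\rho_c}\phi(y)$ for upper triangular $b\in K_\CC$. Such a function is a density on the flag manifold, and for every $\kappa\in K_\CC$
\begin{equation}\label{eq:flag}
\int_K\phi(\kappa k)\,dk=\int_K\phi(k)\,dk=c_{N-1}\int_{Z_K}\phi(z)\,dz .
\end{equation}
To find the constant, take $\phi(y)=(y^*y)^{-2\rho_c}$ and apply \eqref{eq:GK} to $Z_K\cong Z_{N-1}$.

\section{The Flensted-Jensen formula}\label{sec:FJ}

In this section $\Lambda$ is as in section \ref{sec:parameters}, and we abbreviate $\tau=\tau_\Lambda$, $v=v_\Lambda$, $\varphi=\varphi_\Lambda$. Let $\Phi(g)=P_\tau\pi_\Lambda(g)|_\tau\in\End(\tau)$, a real analytic function on $G$. Let $P_v$ be the orthogonal projection of $\tau$ onto $\CC v$. We use the following classical fact \cite{johnson,knop}, stated there for $\mathfrak{su}(N-1,1)$. Adding the centre of $\lieg$ does not affect it.

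\smallskip
\noindent(E) \emph{The algebra $U(\lieg)^K$ is generated by the centres $\mathcal Z(\lieg)$ and $\mathcal Z(\liek)$ of $U(\lieg)$ and $U(\liek)$.}

\begin{proposition}\label{prop:FJ}
For $p\in X$,
\begin{align}
\Phi(p)&=\dim\tau\int_K\varphi(k^*pk)\,\tau(k)P_v\tau(k)^{-1}\,dk,\label{eq:FJa}\\
\langle\pi_\Lambda(p)v,v\rangle&=\Delta(\Lambda^c)\int_{Z_K}\varphi(z^*pz)\,dz.\label{eq:FJb}
\end{align}
\end{proposition}

\begin{proof}
\emph{The trace.} As $\Lambda+\rho$ is integral, $\varphi$ extends to a rational function on $\GL_N(\CC)$, which is holomorphic near $1$. For $g$ near $1$ put
$$
\psi_1(g)=\tr\Phi(g^{-1}),\qquad\psi_2(g)=\dim\tau\int_K\varphi(k^{-1}gk)\,dk .
$$
We claim that $\psi_1=\psi_2$ near $1$ in $G$. Let $U(\lieg)$ act by differentiation on the right. The function $\psi_1$ is a sum of matrix coefficients of $\pi_\Lambda^\vee$ on $\tau^\vee$. So it is an eigenfunction of $\mathcal Z(\lieg)$ and of $\mathcal Z(\liek)$, with infinitesimal characters $-\Lambda$ and $-\lambda-\rho_c$.

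The function $\varphi$ is a highest weight vector for both $\lieg$ and $\liek$, of weight $-\Lambda-\rho=-\lambda-2\rho_c$. It is therefore an eigenfunction with the same two infinitesimal characters. So is $\psi_2$, because the two centres commute with conjugation by $K$.

Now $\psi_1(1)=\psi_2(1)$. By (E), $(Y\psi_1)(1)=(Y\psi_2)(1)$ for all $Y\in U(\lieg)^K$. Both functions are invariant under conjugation by $K$, so averaging over $K$ extends this equality to all $Y\in U(\lieg)$. Both are analytic, and the claim follows.

\emph{The operator.} Let $p\in X$ be near $1$. For $k_1,k_2\in K$ near $1$ the claim gives
$$
\psi_2(k_1pk_2)=\tr\big(\Phi(p^{-1})\tau(k_2k_1)^{-1}\big).
$$
Both sides are holomorphic in $k_1,k_2\in K_\CC$ near $1$, so we may put $k_1=\kappa^*$ and $k_2=\kappa$ with $\kappa\in K_\CC$ near $1$. Moreover $\Phi(p^{-1})=\Phi(JpJ)=\Phi(p)$, as $J$ is central in $K$. Thus
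$$
\tr\big(\Phi(p)\tau(\kappa\kappa^*)^{-1}\big)=\dim\tau\int_K\varphi\big((\kappa k)^*p\,\kappa k\big)\,dk .
$$
By \eqref{eq:power} and \eqref{eq:lambda}, formula \eqref{eq:flag} applies to $\phi(y)=\varphi(y^*py)\|\tau(\kappa^{-1}y)v\|^2$. It turns the right side into
$$
\dim\tau\int_K\varphi(k^*pk)\,\|\tau(\kappa^{-1}k)v\|^2\,dk=\tr\big(\Psi(p)\tau(\kappa\kappa^*)^{-1}\big),
$$
where $\Psi(p)$ is the right side of \eqref{eq:FJa}. The elements $\kappa\kappa^*$ fill a neighbourhood of $1$ in $K_\CC\cap\Omega$, which is Zariski dense in $K_\CC$. By Burnside's theorem the operators $\tau(\kappa\kappa^*)^{-1}$ span $\End(\tau)$. Hence $\Phi(p)=\Psi(p)$ near $1$, and by analyticity on all of $X$.

\emph{The highest weight vector.} By \eqref{eq:FJa},
$$
\langle\pi_\Lambda(p)v,v\rangle=\dim\tau\int_K\varphi(k^*pk)\,|\langle\tau(k)v,v\rangle|^2\,dk .
$$
Apply \eqref{eq:flag} to $\phi(y)=\varphi(y^*py)|\langle\tau(y)v,v\rangle|^2$. For $z\in Z_K$ we have $\langle\tau(z)v,v\rangle=\langle v,\tau(z^*)v\rangle=1$. With \eqref{eq:weyl} this gives \eqref{eq:FJb}.
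\end{proof}

\section{Unfolding}\label{sec:unfolding}

The following lemma compares two coordinate systems on $\Omega/D$.

\begin{lemma}\label{lem:change}
Let $W\colon\Omega\to[0,\infty]$ be a Borel function with $W(txt)=W(x)$ for all $t\in D$. Then
$$
\int_X\int_{Z_K}W(z^*pz)\,dz\,dp=\int_ZW(y^*y)\,dy .
$$
\end{lemma}

\begin{proof}
The measure $\omega=(\det x)^{-N}dx$ on $\Omega$ is invariant under $x\mapsto g^*xg$ for $g\in\GL_N(\CC)$. Let $d^\times t=\prod_idt_i/t_i$ on $D$. The groups $ZD$ and $S=Z_KD$ have the right Haar measures $dy\,d^\times t$ and $ds=dz\,d^\times t$. Consider the maps
$$
ZD\to\Omega,\quad g\mapsto g^*g,\qquad\qquad B\times S\to\Omega,\quad(\zeta,s)\mapsto s^*(1+\zeta)s .
$$
Both are diffeomorphisms. For the first this is the Cholesky decomposition. For the second, $s$ is recovered from $s^*s=\frac12(x+JxJ)$, and $1+\zeta$ with $\zeta\in\liep$ is positive definite exactly when $\zeta\in B$.

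By invariance, the first map pulls $\omega$ back to a multiple of $dy\,d^\times t$. The differential of the second map at $(\zeta,1)$ is
$$
(\eta,Y)\mapsto(Y+Y^*)+(\eta+Y^*\zeta+\zeta Y).
$$
The first bracket commutes with $J$ and the second anticommutes with $J$, so the determinant does not depend on $\zeta$. Since $\det(1+\zeta)=1-|\zeta|^2$, invariance under $S$ shows that $\omega$ pulls back to a multiple of $d\mu(\zeta)\,ds$.

The two multiples are equal. Indeed, at the base points the differentials are $Y\mapsto Y+Y^*$ and $(\eta,Y)\mapsto\eta+Y+Y^*$, and the entries of $\eta$ below the diagonal occupy exactly the positions that are free in $Z$ but not in $Z_K$. Thus for every Borel function $\phi\geq0$ on $\Omega$,
\begin{equation}\label{eq:two}
\int_Z\int_D\phi(ty^*yt)\,d^\times t\,dy=\int_B\int_S\phi\big(s^*(1+\zeta)s\big)\,ds\,d\mu(\zeta).
\end{equation}

On the right we may replace $1+\zeta$ by $p_\zeta$. To see this, note that $K_\CC=KS$, with Haar measure $d\kappa=dk\,ds$. The measure $\mu$ is $K$-invariant, and $\zeta\mapsto1+\zeta$ and $\zeta\mapsto p_\zeta$ commute with conjugation by $K$. So with either choice, the integral over $B\times S$ equals the integral over $B\times K_\CC$. If $p_\zeta=\exp Y$, then $p_\zeta=a^*(1+\zeta)a$ with $a=(\cosh Y)^{1/2}\in K_\CC$. The substitution $\kappa\mapsto a\kappa$ therefore identifies the two integrals over $K_\CC$.

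Finally take $\phi(x)=W(x)\prod_i\chi(x_{ii})$, where $\chi\geq0$ and $\int_0^\infty\chi(t^2)\,dt/t=1$. The integrals over $D$ on both sides of \eqref{eq:two} can then be carried out, and the lemma results.
\end{proof}

\begin{proposition}\label{prop:unfold}
Let $\varrho$ be a unitary representation of $G$, let $\iota\colon\tau_\Lambda\to\varrho$ be an isometric $K$-map, and put $v=\iota v_\Lambda$. Assume that $g\mapsto\langle\varrho(g)v,v\rangle$ is square integrable and that
$$
\langle\varrho(p)v,v\rangle=\int_{Z_K}\Theta(z^*pz)\,dz\qquad(p\in X),
$$
where $\Theta\colon\Omega\to[0,\infty]$ is a Borel function with $\Theta(txt)=t^{-2(\Lambda+\rho)}\Theta(x)$ for $t\in D$. Then
$$
\int_G\langle\varrho(g)v,v\rangle\,\overline{\langle\pi_\Lambda(g)v_\Lambda,v_\Lambda\rangle}\,dg=\frac1{\dim\tau_\Lambda}\int_Z\Theta(y^*y)\,dy .
$$
\end{proposition}

\begin{proof}
Put $M(g)=\iota^*\varrho(g)\iota$. The integral on the left converges absolutely. Replace $g$ by $k_1gk_2$ and average over $k_1,k_2\in K$. By Schur orthogonality for $K$ the integral equals
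$$
(\dim\tau_\Lambda)^{-2}\int_G\tr\big(M(g)\Phi(g)^*\big)\,dg=(\dim\tau_\Lambda)^{-2}\int_X\tr\big(M(p)\Phi(p)^*\big)\,dp .
$$
By \eqref{eq:FJa},
$$
\tr\big(M(p)\Phi(p)^*\big)=\dim\tau_\Lambda\int_K\varphi_\Lambda(k^*pk)\,\langle\varrho(k^*pk)v,v\rangle\,dk .
$$
This integrand is non-negative, and $dp$ is invariant under conjugation by $K$. So the left side of the proposition equals
\begin{equation}\label{eq:half}
\frac1{\dim\tau_\Lambda}\int_X\int_{Z_K}\varphi_\Lambda(p)\,\Theta(z^*pz)\,dz\,dp .
\end{equation}

Put $W(x)=\varphi_\Lambda(x^{-1})\Theta(x)$. For $y\in Z$ and $t\in D$, formula \eqref{eq:power} with $b=(y^*)^{-1}$ and with $b=t^{-1}$ gives
$$
\varphi_\Lambda\big((y^*xy)^{-1}\big)=\varphi_\Lambda(x^{-1}),\qquad
\varphi_\Lambda\big((txt)^{-1}\big)=t^{2(\Lambda+\rho)}\varphi_\Lambda(x^{-1}).
$$
With $b=J$ it gives $\varphi_\Lambda(p^{-1})=\varphi_\Lambda(p)$ for $p\in X$. Hence the integrand in \eqref{eq:half} is $W(z^*pz)$, the function $W$ is $D$-invariant, and $W(y^*y)=\Theta(y^*y)$. Lemma \ref{lem:change} finishes the proof.
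\end{proof}

As a first application we recover Harish-Chandra's formula for the formal degree, with its constant.

\begin{corollary}\label{cor:degree}
We have
$$
\frac1{d(\pi_\Lambda)}=\frac{\Delta(\Lambda^c)}{\dim\tau_\Lambda\cdot\Delta(\Lambda)}=\frac{\volc}{\dim F_\Lambda}.
$$
\end{corollary}

\begin{proof}
By \eqref{eq:FJb} we may take $\varrho=\pi_\Lambda$ and $\Theta=\Delta(\Lambda^c)\varphi_\Lambda$. The first equality then follows from \eqref{eq:GK}, and the second from \eqref{eq:weyl} and \eqref{eq:vol}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

We return to the notation of section \ref{sec:pair}.

\begin{proposition}\label{prop:main}
We have
$$
I(v_A,v_{A'})=\frac{\Delta(A^c)}{\dim\tau_\sigma}\int_{z\in Z_n,\ z_{nr}=0}\varphi_A(z^*z)\,dz=\frac1{d(\sigma)\,s(q)},
$$
where $s(q)$ is the product in \eqref{eq:s}.
\end{proposition}

\begin{proof}
For a row vector $\xi\in\CC^{n-1}$ let $e_\xi=\left(\begin{smallmatrix}1&0\\ \xi&1\end{smallmatrix}\right)\in Z_n$. We view matrices of size $n-1$ inside $\GL_n(\CC)$ as before. The map $(y,\xi)\mapsto ye_\xi=\left(\begin{smallmatrix}y&0\\ \xi&1\end{smallmatrix}\right)$ identifies $Z_{n-1}\times\{\xi_r=0\}$ with $\{z_{nr}=0\}$, and $Z_{K'}\times\{\xi_r=0\}$ with $Z_K$. Put
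$$
\Theta(x)=\Delta(A^c)\int_{\xi_r=0}\varphi_A(e_\xi^*xe_\xi)\,d\xi\qquad(x\in\Omega').
$$
By \eqref{eq:FJb} for $H$,
$$
\langle\pi(p)v_A,v_A\rangle=\int_{Z_{K'}}\Theta(z^*pz)\,dz\qquad(p\in X').
$$
For $t\in D'$ we have $te_\xi=e_{\xi t^{-1}}t$. By \eqref{eq:power} and the substitution $\xi\mapsto\xi t$,
$$
\Theta(txt)=\Theta(x)\prod_{i<n}t_i^{-2(A_i+\rho_i)}\prod_{i<n,\ i\neq r}t_i^2=t^{-2(A'+\rho')}\Theta(x).
$$
The last equality is where the position \eqref{eq:Aprime} of $A'$ enters. Together with Lemma \ref{lem:bounded}, this verifies the hypotheses of Proposition \ref{prop:unfold} for the group $H'$, with $\Lambda=A'$ and $\varrho=\pi|_{H'}$. The first equality of the proposition follows.

By \eqref{eq:GKr} and Corollary \ref{cor:degree} we now have
$$
d(\sigma)\,I(v_A,v_{A'})=\frac{\Delta(A^c)}{\Delta(A'^c)}\cdot\frac{\Delta(A')}{\Delta(A)}\cdot(A_r-A_n)\prod_{r<k<n}\frac{A_r-A_k}{A_r-A_k+1}.
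$$
The two quotients are
\begin{align*}
\frac{\Delta(A^c)}{\Delta(A'^c)}&=\prod_{i<r}(A_i-A_n+1)\prod_{r<k<n}(A_k-A_n),\\
\frac{\Delta(A')}{\Delta(A)}&=\prod_{i<r}\frac{A_i-A_r-1}{A_i-A_r}\prod_{r<k<n}\frac{A_r-A_k+1}{A_r-A_k}\prod_{i<n}\frac1{A_i-A_n}.
\end{align*}
Everything cancels except the factors indexed by $i<r=q+1$, and their product is $s(q)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:main}, $I(v_A,v_{A'})>0$. So Proposition \ref{prop:orth} gives the existence and uniqueness of $j$. The $K'$-map $P_\tau j|_{\tau_\sigma}$ equals $\gamma\iota$ for some $\gamma\in\CC$, and the same two propositions give
$$
|\gamma|^2=|\langle v_A,jv_{A'}\rangle|^2=d(\sigma)\,I(v_A,v_{A'})=s(q)^{-1}.
$$
Since $\iota$ and $j$ are isometric, this proves (i).

For (ii) let $u=\bar f'$ and $w=P_\tau ju$. Then $\langle f,ju\rangle=\langle f,w\rangle$ and $\|u\|^2=s(q)\|w\|^2$. By Proposition \ref{prop:orth},
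$$
I^*(f,f')=\frac{|\langle f,ju\rangle|^2}{d(\sigma)\|f\|^2\|u\|^2}=\frac1{d(\sigma)\,s(q)}\cdot\frac{|\langle f,w\rangle|^2}{\|f\|^2\|w\|^2}.
$$
Corollary \ref{cor:degree} supplies the second expression for $C_\infty(q)$.
\end{proof}

\begin{remark}
Take $n=4$, $q=1$ and $A=(\frac92,\frac52,\frac12,-\frac32)$. Then $\Delta(A^c)=70$ and $\dim\tau_\sigma=5$, the integral \eqref{eq:GKr} is $\frac1{288}$, and $\volc=\frac12$. So $C_\infty(1)/\volc=\frac7{72}$, which agrees with the value listed in \cite[\S1.1]{jan}.
\end{remark}

\end{document}
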